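\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\veca}{{\vec{\alpha}}}
\newcommand{\Da}{{\mathfrak D}_{\vec{\alpha}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Invariant subspaces in Dirichlet spaces]{Invariant subspaces and cyclic vectors in anisotropic Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Da$ be the Dirichlet-type space on the polydisk $\DD^n$ with coefficient weights $\prod_j(\beta_j+1)^{\alpha_j}$, where $\veca\in\RR^n$, and put $d=\sum_j\max\{1-\alpha_j,0\}$. We determine exactly when its shift-invariant subspaces are generated by multipliers. In every dimension:
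\begin{itemize}
\item if $d<1$, or if $d=1$ and no $\alpha_j$ equals $1$, then every function in $\Da$ is a multiplier divided by a cyclic multiplier, and the invariant subspaces correspond bijectively to the weak-$*$ closed ideals of multipliers;
\item otherwise, some non-zero invariant subspace has no non-zero bounded element, and two non-zero invariant subspaces can have zero intersection.
\end{itemize}
The first case includes the Dirichlet space of the polydisk. There we also show that a function dominating a cyclic function is cyclic, that invertible functions are cyclic, and we identify the compact subsets of the torus on which a cyclic function can vanish.
\end{abstract}

\maketitle

\section{Introduction}

By Beurling's theorem, every shift-invariant subspace of the Hardy space of the unit disk $\DD$ is generated by a bounded function. In two variables this breaks down completely: Rudin \cite{Rud} constructed a non-zero invariant subspace of $H^2(\DD^2)$ whose only bounded element is $0$. Between the Hardy space and the Banach algebras of smooth functions lies the scale of anisotropic Dirichlet spaces, where work on invariant subspaces has concentrated on those generated by polynomials. We treat arbitrary functions, and show that the scale contains a sharp transition. On one side the basic structure theorems of one variable hold in every dimension, and on the other Rudin's phenomenon always occurs.

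\subsection{Dirichlet spaces on the polydisk}
For $\veca=(\alpha_1,\dots,\alpha_n)\in\RR^n$, the space $\Da$ consists of the holomorphic functions $f(z)=\sum_\beta a_\beta z^\beta$ on $\DD^n$ with
\[
\|f\|^2=\sum_{\beta\in\NN_0^n}|a_\beta|^2\prod_{j=1}^n(\beta_j+1)^{\alpha_j}<\infty .
\]
The \emph{Dirichlet space} of the polydisk is the case $\veca=(1,\dots,1)$. If $\cE$ is a separable Hilbert space with norm $|\cdot|$, the same formula with $a_\beta\in\cE$ defines $\Da(\cE)=\Da\otimes\cE$. An $\cE$-valued function $\Phi$ is a \emph{multiplier} if $h\mapsto h\Phi$ is bounded from $\Da$ to $\Da(\cE)$, and we write $\|\Phi\|_M$ for the norm of this operator. The scalar multipliers form an algebra $M(\Da)\subset H^\infty(\DD^n)\cap\Da$, which inherits a weak-$*$ topology from the bounded operators on $\Da$.

\subsection{Invariant subspaces and cyclic vectors}
An \emph{invariant subspace} is a closed subspace of $\Da$ that is stable under multiplication by $z_1,\dots,z_n$. The smallest one containing $f$ is denoted by $[f]$, and $f$ is \emph{cyclic} if $[f]=\Da$.

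In the Dirichlet space of the disk, Richter and Shields \cite{RSh} showed that every non-zero invariant subspace contains non-zero bounded functions. Richter and Sundberg \cite{RS91,RS92} showed that it is generated by a multiplier, and answered questions of Brown and Shields \cite{BS} on products and comparisons of cyclic vectors. Much of this theory extends to spaces with the complete Pick property. There, invariant subspaces are generated by multipliers \cite{MT}, they correspond to weak-$*$ closed ideals \cite{DRS}, and every function is a multiplier divided by a cyclic multiplier \cite{AHMR17}. See \cite{APRSS} for applications to cyclicity.

For $n\ge2$ the kernel of $\Da$ is a product, and it lacks the complete Pick property. The factorization in \cite{AHMR18} does apply to products, but its numerators are only multipliers from a smaller space into $\Da$. On the bidisk, the cyclic \emph{polynomials} were classified in \cite{BKKLSS} for $\alpha_1=\alpha_2$, and by Knese, Kosi\'nski, Ransford and Sola \cite{KKRS} for all $\veca$. The latter paper points to general functions and general invariant subspaces as the harder problems. Sampat \cite{Sam} has recently classified cyclic polynomials in all dimensions for weights depending on the total degree. In another direction, Carleson measures for the Dirichlet space of $\DD^n$ have been characterized for $n=2$ in \cite{AMPS,AMPVZ}, for $n=3$ in \cite{MPVZ}, and for all $n$ in \cite{PP}.

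\subsection{Statement of results}
Put
\[
d(\veca)=\sum_{j=1}^n\max\{1-\alpha_j,0\}.
\]
We call $\veca$ \emph{tame} if $d(\veca)<1$, or if $d(\veca)=1$ and no $\alpha_j$ equals $1$.

\begin{theorem}\label{T:main}
For $n\ge1$ and $\veca\in\RR^n$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\veca$ is tame.
\item Every $f\in\Da$ has the form $\phi/\psi$, where $\phi,\psi\in M(\Da)$ and $\psi$ is cyclic.
\item The map $\cM\mapsto\cM\cap M(\Da)$ is a bijection from the invariant subspaces onto the weak-$*$ closed ideals of $M(\Da)$, and its inverse is closure in $\Da$.
\item Every non-zero invariant subspace contains a non-zero bounded function.
\item Any two non-zero invariant subspaces have non-zero intersection.
\end{enumerate}
\end{theorem}

The Dirichlet space is tame in every dimension. For positive parameters on the bidisk, tameness means $\alpha_1+\alpha_2\ge1$. Thus the line on which the cyclic polynomials change in \cite{KKRS} also governs the whole lattice of invariant subspaces.

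The next result concerns cyclicity, with no assumption of boundary regularity.

\begin{theorem}\label{T:cyclic}
Let $\veca$ be tame, and let $f,g\in\Da$.
\begin{enumerate}
\item The function $f$ is cyclic if and only if $1$ lies in the closure of $\Da\cap fH^\infty(\DD^n)$. In particular, if $g$ is cyclic and $|f|\ge|g|$ on $\DD^n$, then $f$ is cyclic.
\item If $|f|\ge e^{-|G|}$ on $\DD^n$ for some $G\in\Da(\ell^2)$, then $f$ is cyclic. In particular, a zero-free $f$ is cyclic whenever $1/f$ or $\log f$ belongs to $\Da$.
\item If $fg\in\Da$, then $fg\in[f]\cap[g]$, and $fg$ is cyclic if and only if $f$ and $g$ both are.
\end{enumerate}
\end{theorem}

For example, let $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2=1$. By part (1) and \cite{KKRS}, every $f\in\Da$ that dominates a polynomial without zeros in $\DD^2$ is cyclic.

We also extend the theorem of Brown and Cohn \cite{BC} to the polydisk.

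\begin{theorem}\label{T:zeros}
Let $\veca$ be tame and let $E\subset\TT^n$ be compact. There is a cyclic $f\in\Da$ with $\lim_{z\to\zeta}f(z)=0$ for all $\zeta\in E$ if and only if
\begin{equation}\label{E:null}
\sum_{\beta\in\NN_0^n}|\widehat\mu(\beta)|^2\prod_{j=1}^n(\beta_j+1)^{-\alpha_j}=\infty
\end{equation}
for every probability measure $\mu$ on $E$. In that case $f$ can be taken to be a multiplier.
\end{theorem}

The necessity of \eqref{E:null} is the familiar capacity obstruction \cite{BS,BCLSS}. To our knowledge its sufficiency, Theorem~\ref{T:cyclic}, and properties (b)--(e) are new already for the Dirichlet space of the bidisk.

\begin{remark}
For $l\ge1$, let $c_l$ be the capacity of $\{z\in\DD^n:|f(z)|<e^{-l}\}$, defined as the infimum of $\|g\|^2$ over all $g$ with $|g|\ge1$ on that set. If $f$ is cyclic, then $c_l\to0$: take $g=2(1-Qf)$ for a suitable polynomial $Q$. Conversely, for tame $\veca$, the condition $\sum_l lc_l<\infty$ implies that $f$ is cyclic. Indeed, part (2) applies to $G=(\sqrt{2l+1}\,g_l)_{l\ge0}$, where $g_0=1$ and $g_l$ is a competitor for $c_l$ with $\|g_l\|^2\le c_l+2^{-l}$. We do not obtain a geometric description of all cyclic vectors. The one proposed by Brown and Shields fails even on the disk \cite{CFG}.
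\end{remark}

\section{Preliminaries}\label{S:prelim}
This section collects facts about multipliers, two theorems on convexity, and two examples that explain the shape of the proof. Constants implied by $\lesssim$ and $\asymp$ depend only on $\veca$. We write
\[
N_j=z_j\frac{\partial}{\partial z_j},\qquad R_j=1+N_j .
\]

\subsection{Multipliers}
Rotations of the variables act unitarily on $\Da$, so the Fej\'er means of a multiplier converge to it in the strong operator topology. Hence invariant subspaces are stable under all multipliers. If $\phi$ is a multiplier, then $[\phi]$ is the closure of $\phi\Da$. It follows that the product of a cyclic multiplier and a cyclic function is cyclic. Finally, a bounded net in $M(\Da)$ that converges pointwise converges weak-$*$, as one sees by testing on reproducing kernels.

The following is the polydisk version of a result in \cite{APRSS}.

\begin{lemma}\label{L:division}
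There is an integer $q=q(\veca)\ge0$ with the following property. If $b\in H^\infty(\DD^n)$, and $\phi$ and $b\phi$ are multipliers, then $(b\phi)^{q+1}\in[\phi]$.
\end{lemma}

\begin{proof}
Choose integers $q_j\ge0$ with $2q_j>\alpha_j$, and put $P=\prod_jR_j^{q_j}$ and $q=\sum_jq_j$. A holomorphic $g$ lies in $\Da$ exactly when $Pg$ lies in the space with parameters $\alpha_j-2q_j$. That is a weighted Bergman space, so it is stable under multiplication by $b$. Since $P$ has order $q$, its $(q+1)$-fold commutator with $b$ vanishes, and so
\[
\sum_{i=0}^{q+1}(-1)^i\binom{q+1}{i}b^{q+1-i}P(b^i\phi^q)=0 .
\]
For $i\le q$ we have $b^i\phi^q=(b\phi)^i\phi^{q-i}\in\Da$. Therefore $b^{q+1}\phi^q\in\Da$, and $(b\phi)^{q+1}\in\phi\Da$.
\end{proof}

\subsection{Two theorems of Fan}
Let $X$ be a non-empty compact convex subset of a locally convex Hausdorff space. The \emph{minimax theorem} \cite{Fan53} states that
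\[
\min_{x\in X}\sup_{y\in Y}J(x,y)=\sup_{y\in Y}\min_{x\in X}J(x,y)
\]
whenever $Y$ is convex and $J\colon X\times Y\to\RR$ is continuous and convex in $x$ and concave in $y$. The \emph{fixed point theorem} \cite{Fan52} states that if $x\mapsto\Lambda(x)\subset X$ has closed graph and non-empty convex values, then $x\in\Lambda(x)$ for some $x$. Note that closed balls of $\Da$ are compact and metrizable for locally uniform convergence.

\subsection{Two examples}
\begin{example}\label{X:hardy}
Let $F$ be an $\cE$-valued function in $H^2(\DD)$, and let $u$ be the Herglotz integral of the boundary values of $|F|$. Then $\|u\|\le\sqrt2\|F\|$ and $\Re u\ge|F|$. So $1/(1+u)$, $F/(1+u)^2$ and $e^{-u}$ are bounded by $1$, and are contractive multipliers of $H^2(\DD)$.
\end{example}

Our aim is to find such a function $u$ on the polydisk. There we cannot prescribe its real part, and boundedness does not make a function a multiplier. The derivatives of $u$ will have to be controlled by $u$ itself, and this is why a fixed point enters. A further difficulty appears when $d(\veca)=1$.

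\begin{example}\label{X:diagonal}
Renorm $\mathfrak D_{(1/2,1/2)}$ so that its reproducing kernel is
\[
k(z,w)=(1-z_1\bar w_1)^{-1/2}(1-z_2\bar w_2)^{-1/2}.
\]
On the diagonal this is the Szeg\H o kernel. Hence normalized arc length $\mu_r$ on $\{(r\lambda,r\lambda):\lambda\in\TT\}$ satisfies $\int|f|^2d\mu_r\le\|f\|^2$ for all $r<1$. However, $\iint|k|\,d\mu_r\,d\mu_r\to\infty$ as $r\to1$.
\end{example}

Thus we cannot replace $k$ by $|k|$, as is done in \cite{AMPS,MPVZ}. We work instead with $\Re k$, following the treatment of the Drury--Arveson space in \cite{ARS,CH}.

\section{Tame parameters}\label{S:tame}
All our positive results follow from an analog of Example~\ref{X:hardy}.

\begin{theorem}[Cut-off theorem]\label{T:cutoff}
Let $\veca$ be tame. There is a constant $C=C(\veca)$ such that for every $F\in\Da(\cE)$ there is $u\in\Da$ with $\|u\|\le C\|F\|$, with $\Re u\ge|F|$ on $\DD^n$, and with
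\[
\Bigl\|\frac1{1+u}\Bigr\|_M+\Bigl\|\frac F{(1+u)^2}\Bigr\|_M+\|e^{-u}\|_M\le C .
\]
\end{theorem}

We postpone the proof to Section~\ref{S:cutoff} and first draw the consequences. Given $F$ and $t>0$, let $u_t$ be the function associated with $tF$. We call $\psi_t=(1+u_t)^{-2}$ the \emph{cut-offs} of $F$. They have three properties.
\begin{itemize}
\item The function $\psi_tF$ is a multiplier.
\item The multiplier $\psi_t$ is cyclic, because $1\in(1+u_t)^{-1}\Da$.
\item As $t\to0$, we have $\psi_t\to1$ weak-$*$, because $\|\psi_t\|_M\le C^2$ and $\|u_t\|\to0$.
\end{itemize}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} and \textup{(c)} in Theorem~\ref{T:main}]
Let $\psi_t$ be the cut-offs of $f\in\Da$. Then $f=(\psi_1f)/\psi_1$, which is (b). If $f$ belongs to an invariant subspace $\cM$, then so do the multipliers $\psi_tf$, and they converge weakly to $f$. Hence $\cM\cap M(\Da)$ is dense in $\cM$. It is an ideal, and it is weak-$*$ closed because the inclusion of $M(\Da)$ in $\Da$ is weak-$*$ to weak continuous.

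Conversely, let $\mathcal J$ be a weak-$*$ closed ideal. Its closure in $\Da$ is an invariant subspace, and we must show that every multiplier $\phi$ in this closure lies in $\mathcal J$. Choose $\phi_l\in\mathcal J$ with $\|\phi_l-\phi\|\le4^{-l}$, and let $\psi_t$ be the cut-offs of $F=(2^l(\phi_l-\phi))_{l\ge1}\in\Da(\ell^2)$. Then
\[
\|\psi_t\phi_l-\psi_t\phi\|_M\le2^{-l}\|\psi_tF\|_M ,
\]
so $\psi_t\phi\in\mathcal J$. Letting $t\to0$ gives $\phi\in\mathcal J$.
\end{proof}

Each of (b) and (c) places a non-zero multiplier in every non-zero invariant subspace. This gives (d). It also gives (e), since $\phi_1\phi_2\in[\phi_1]\cap[\phi_2]$ for multipliers $\phi_1,\phi_2$. The remaining implications of Theorem~\ref{T:main} are proved in Section~\ref{S:wild}.

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
(1) The subspace $Z=\Da\cap fH^\infty$ contains the polynomial multiples of $f$, so the condition is necessary. For sufficiency, choose $g_l\in Z$ with $\|g_l-1\|\le4^{-l}$, and let $\psi$ be a cut-off of
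\[
F=\bigl(f,\ 2(g_1-1),\ 4(g_2-1),\ \dots\bigr).
\]
Then $\psi f$ and $\psi g_l$ are multipliers, and $\psi g_l\to\psi$ in multiplier norm. By Lemma~\ref{L:division}, $(\psi g_l)^{q+1}\in[\psi f]\subset[f]$. So $[f]$ contains the cyclic function $\psi^{q+1}$. For the last assertion, note that $Z$ contains the polynomial multiples of $g$ when $|g|\le|f|$.

(2) Given $\eps>0$, choose an $\ell^2$-valued polynomial $Q$ with $\|G-Q\|<\eps$, and apply Theorem~\ref{T:cutoff} to $G-Q$. Then $|e^{-u}|\le e^{|Q|}|f|$, so $e^{-u}\in Z$. As $\eps\to0$, these functions stay bounded in $\Da$ and tend to $1$ pointwise, hence weakly. Now apply (1).

(3) Let $\psi_t$ be the cut-offs of $g$. The functions $(\psi_tg)f$ lie in $[f]$ and converge weakly to $fg$. So $fg\in[f]$, and by symmetry $fg\in[g]$. In particular, both factors are cyclic if $fg$ is. If $f$ and $g$ are cyclic, then $\psi_1g$ is a cyclic multiplier, so $\psi_1gf$ is a cyclic element of $[fg]$.
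\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zeros}]
We may assume $E\ne\emptyset$. The sum in \eqref{E:null} is the squared norm of the functional $Q\mapsto\int Q\,d\mu$ on polynomials. If it is finite, the functional extends to $\Da$ as $g\mapsto\lim_{r\to1}\int g(r\zeta)\,d\mu(\zeta)$. If $f$ has limit $0$ at each point of $E$, then $f(r\zeta)\to0$ uniformly on $E$ by compactness. The functional then annihilates $[f]$ but not $1$.

Now suppose that \eqref{E:null} always holds. Apply the minimax theorem to $\Re\int Q\,d\mu$, where $\mu$ ranges over the probability measures on $E$ and $Q$ over the polynomials of norm at most $2^{-l}$. It yields such a polynomial $Q_l$ with $\Re Q_l>l$ on $E$. Then $F=(Q_l)_{l\ge1}$ lies in $\Da(\ell^2)$, and $|F|$ tends to infinity at each point of $E$. Theorem~\ref{T:cutoff} provides the cyclic multiplier $f=1/(1+u)$, which satisfies $|f|\le1/(1+|F|)$.
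\end{proof}

\section{Construction of the cut-off}\label{S:cutoff}

\subsection{Reductions and notation}
We first remove the variables with $\alpha_j>1$. Write $z=(z',z'')$ and $\Da=\mathfrak D'\otimes\mathcal A$, where $z''$ and $\mathcal A$ correspond to these variables. For $\alpha>1$ we have
\[
\sum_{i+l=m}(i+1)^{-\alpha}(l+1)^{-\alpha}\le C_\alpha(m+1)^{-\alpha}.
\]
By Cauchy--Schwarz, multiplication is therefore bounded from the Hilbert tensor product $\mathcal A\otimes\mathcal A$ to $\mathcal A$. Also $|F(z',z'')|\le c\|F(z',\cdot)\|_{\mathcal A\otimes\cE}$ for a constant $c\ge1$.

Suppose Theorem~\ref{T:cutoff} holds for $\mathfrak D'$. Apply it to $cF\in\mathfrak D'(\mathcal A\otimes\cE)$ to obtain $u=u(z')$. Scalar multipliers of $\mathfrak D'$ are multipliers of $\Da$ with the same norm. Multiplication by $F/(1+u)^2$ is bounded from $\mathfrak D'$ to $\mathfrak D'\otimes\mathcal A\otimes\cE$. Tensoring with the identity of $\mathcal A$ and then multiplying the two $\mathcal A$-factors, we see that it is bounded from $\Da$ to $\Da(\cE)$. So the theorem holds for $\Da$.

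If there are no variables $z'$, the constant $u=\|F\|$ works for $\mathfrak D'$. If one of the remaining parameters is at most $0$, tameness forces $\mathfrak D'=H^2(\DD)$, which is Example~\ref{X:hardy}. Hence \emph{we assume from now on that $0<\alpha_j\le1$ for all $j$}.

Define
\[
k_j(z,w)=\begin{cases}(1-z\bar w)^{\alpha_j-1},&\alpha_j<1,\\[1mm]
c_0+\log\dfrac1{1-z\bar w},&\alpha_j=1.\end{cases}
\]
In the first case $|\arg k_j|<\theta_j:=(1-\alpha_j)\pi/2$. The second case occurs only if $d(\veca)<1$, and then a large $c_0$ gives $|\arg k_j|<\theta_j$ with $\theta_j>0$ as small as we please. So tameness allows us to arrange that
\begin{equation}\label{E:angles}
\theta_1+\dots+\theta_n\le\pi/2 .
\end{equation}

For $B\subset\{1,\dots,n\}$, let $B'$ be the complement, and call $B$ \emph{proper} if $B'\ne\emptyset$. We write points of $\DD^n$ as $(x,y)\in\DD^B\times\DD^{B'}$. Let $k_B$, $N_B$, $R_B$ be the products of $k_j$, $N_j$, $R_j$ over $j\in B$, and put
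\[
K_B=\Re k_B,\qquad dV_B=\prod_{j\in B}(1-|z_j|^2)^{1-\alpha_j}\,dA(z_j),
\]
where $dA$ is area measure. We omit the subscript when $B=\{1,\dots,n\}$. By \eqref{E:angles},
\begin{equation}\label{E:sector}
K_B>0\ \text{ for all }B,\qquad K_B\asymp|k_B|\ \text{ for proper }B .
\end{equation}
Comparing coefficients, the space on $\DD^B$ with reproducing kernel $k_B$ has norm
\[
\|g\|_B^2\asymp\int_{\DD^B}|R_Bg|^2\,dV_B .
\]
For the rest of this section, $\Da$ carries the equivalent norm with kernel $k$.

For a measure $\mu$ on $\DD^B$, let $[\mu]$ be the least constant such that $\int|g|^2d\mu\le[\mu]\,\|g\|_B^2$ for all $g$. The same inequality then holds for Hilbert-valued $g$. For a kernel $L$, write $\|L\|_\mu$ for the norm of the integral operator on $L^2(\mu)$, and put $L\mu(x)=\int L(x,x')\,d\mu(x')$. Composing the embedding with its adjoint gives $[\mu]=\|k_B\|_\mu$. Since $k_B$ and $\overline{k_B}$ define positive operators of equal norm,
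\begin{equation}\label{E:real}
\|K_B\|_\mu\le[\mu]\le2\|K_B\|_\mu .
\end{equation}
(One argues with finite measures of compact support, and then by exhaustion.) If $L\ge0$ is symmetric and $\sigma$ is a positive measure, Schur's test with the function $L\sigma$ gives
\begin{equation}\label{E:schur}
\|L\|_{\sigma/L\sigma}\le1 .
\end{equation}
Here and below, a quotient is taken to be $0$ where its denominator vanishes.

Finally, for a Borel function $\nu\ge0$ on $\DD^n$, put
\[
[\nu]_B=\sup_{y\in\DD^{B'}}\bigl[\nu(\cdot,y)\,dV_B\bigr],\qquad[\nu]_\emptyset=\sup\nu .
\]
By Fubini's theorem, every Hilbert-valued holomorphic $G$ satisfies
\begin{equation}\label{E:slice}
\int_{\DD^n}|G|^2\nu\,dV\lesssim[\nu]_B\int_{\DD^n}|R_BG|^2\,dV .
\end{equation}

\subsection{The cut-off as a fixed point}
The proof rests on three lemmas. For $r\in[0,1]^n$ we write $rz=(r_1z_1,\dots,r_nz_n)$, and we fix
\[
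s=2+\frac2{n+1},\qquad a=\sqrt2\cdot4^n .
\]

\begin{lemma}[Majorants]\label{L:majorant}
For every $G\in\Da(\cE)$ there is $u\in\Da$ with $\|u\|\le a\|G\|$ and $\Re u(z)\ge|G(rz)|$ for all $z\in\DD^n$ and $r\in[0,1]^n$.
\end{lemma}

\begin{lemma}[Damping of derivatives]\label{L:damping}
For every $G\in\Da(\cE)$ and $\eta>0$ there is $u\in\Da$ with $\Re u\ge0$ and $\|u\|\le\eta\|G\|$ such that, for all $B$,
\[
\bigl[\,|N_BG|^2(1+\Re u)^{-s}\bigr]_B\lesssim\eta^{-2}.
\]
\end{lemma}

For $w\in\DD$, let $\Delta(w)$ be the open disk with center $w$ and radius $(1-|w|)/2$, and let $\Gamma(w)=\bigcup_{0\le r\le1}\Delta(rw)$. For points of a polydisk, $\Delta$ and $\Gamma$ denote the corresponding products. We say that a Borel function $p\colon\DD^n\to[0,\infty)$ is \emph{almost increasing} if $p(\zeta)\le3^np(z)$ whenever $\zeta\in\Gamma(z)$.

\begin{lemma}[Insertion of a weight]\label{L:weight}
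Let $B$ be proper, let $p$ be almost increasing, and let $0\le t\le ns$. Then, for Borel $\nu\ge0$ and Hilbert-valued holomorphic $G$,
\[
\int_{\DD^n}\frac{|G|^2}{(1+p)^t}\,\nu\,dV\lesssim[\nu]_B\int_{\DD^n}\frac{|R_BG|^2}{(1+p)^t}\,dV .
\]
\end{lemma}

Granting these, we prove the theorem. The idea of producing a self-controlling majorant from Fan's fixed point theorem appears in Rutsky's work on BMO-regular lattices \cite{Rut}.

\begin{proof}[Proof of Theorem~\ref{T:cutoff}]
\emph{Step 1: choice of $u$.} The set
\[
X=\{v\in\Da:\ \|v\|\le2a\|F\|,\ \Re v\ge|F|\}
\]
is convex, compact for locally uniform convergence, and non-empty by Lemma~\ref{L:majorant}. For $v\in X$ put $G_v=(F,v)$, so that $\|G_v\|\le(1+2a)\|F\|$. Let $C_0$ be the bound in Lemma~\ref{L:damping} for $\eta=1/(1+2a)$. Let $\Lambda(v)$ be the set of $u\in X$ for which there is an almost increasing $p\le\Re u$ with
\begin{equation}\label{E:fixed}
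\bigl[\,|N_BG_v|^2(1+p)^{-s}\bigr]_B\le C_0\qquad\text{for all }B .
\end{equation}

The set $\Lambda(v)$ is convex because $t\mapsto(1+t)^{-s}$ is convex. To see that it is non-empty, let $u_0$ be the function given by Lemma~\ref{L:damping} for $G_v$. Then $\|u_0\|\le\|F\|$, and $p(z)=\max_{r\in[0,1]^n}\Re u_0(rz)$ satisfies \eqref{E:fixed}. If $\zeta\in\Delta(rz)$ and $r'\in[0,1]^n$, then $r'\zeta\in\Delta(r'rz)$. So Harnack's inequality in each variable shows that $p$ is almost increasing. Lemma~\ref{L:majorant}, applied to $(F,u_0)$, gives $u\in X$ with $\Re u\ge p$.

To see that the graph is closed, let $v_l\to v$ and $u_l\to u$, where $u_l\in\Lambda(v_l)$ with associated function $p_l$. Then $p=\limsup p_l$ is almost increasing and $p\le\Re u$. Fatou's lemma on each slice gives \eqref{E:fixed}.

Hence there is $u\in\Lambda(u)$. Fix the associated $p$, and put $G=(F,u)$ and $W=(1+p)^{-s}$.

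\emph{Step 2: products of derivatives.} Let $0\le m\le n+1$, and let $\{1,\dots,n\}$ be the disjoint union of $B_0,\dots,B_m$, some of which may be empty. We claim that
\begin{equation}\label{E:products}
\int_{\DD^n}|R_{B_0}h|^2\prod_{i=1}^m|N_{B_i}G|^2\;W^m\,dV\lesssim\|h\|^2,\qquad h\in\Da .
\end{equation}
For $m=0$ this is the formula for the norm. For $m=1$ it follows from \eqref{E:slice} and \eqref{E:fixed}. If $m\ge2$, at least one of $B_1,\dots,B_m$ is proper, say $B=B_m$. Put
\[
H=R_{B_0}h\cdot N_{B_1}G\otimes\dots\otimes N_{B_{m-1}}G .
\]
By Lemma~\ref{L:weight} with $\nu=|N_BG|^2W$, the integral in \eqref{E:products} is at most a constant times $\int|R_BH|^2W^{m-1}dV$. Now $N_j$ is a derivation, and $R_j(h\Phi)=(R_jh)\Phi+hN_j\Phi$. So $R_BH$ is the sum of the expressions of the same form as $H$ obtained by distributing the elements of $B$ among $B_0,\dots,B_{m-1}$. The claim follows by induction on $m$.

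\emph{Step 3: the multiplier norms.} Let $\Phi$ be one of $1/(1+u)$, $F/(1+u)^2$ and $e^{-u}$. Expand
\[
R(h\Phi)=\sum_{B}R_{B'}h\cdot N_B\Phi
\]
by the chain and product rules. Each term consists of $R_{B_0}h$, of $m\le n+1$ factors of the form $N_{B_i}u$ or $N_{B_i}F$, and of a constant multiple of $(1+u)^{-m-1}$ or $e^{-u}$. Here $B_0,\dots,B_m$ are as in Step 2, and an undifferentiated $F$ counts as $N_\emptyset F$. Since $\Re u\ge p$ and $sm\le2m+2$, the squared modulus of the last factor is $\lesssim(1+p)^{-2m-2}\le W^m$. Thus \eqref{E:products} gives $\|h\Phi\|\lesssim\|h\|$.
\end{proof}

It remains to prove the three lemmas.

\subsection{Majorants}
The first half of the next proof is the classical argument of Kolmogorov, Seliverstov and Plessner.

\begin{proof}[Proof of Lemma~\ref{L:majorant}]
Take finitely many $c_i\ge0$, $z^i\in\DD^n$ and $r^i\in[0,1]^n$, and put
\[
w^i=r^iz^i,\qquad v=\sum_ic_ik(\cdot,z^i),\qquad v'=\sum_ic_ik(\cdot,w^i).
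\]
We claim that $\|v'\|\le4^n\|v\|$. It suffices to get the constant $4$ when only one coordinate is dilated, by factors $t_i\in[0,1]$. Fix $i$ and $l$, and let $g(t)$ be the value of $K(z^i,z^l)$ after that coordinate of $z^i$ has been multiplied by $t$. Then $g$ is positive and harmonic for $|t|\le1$, and
\[
K(w^i,w^l)=g(t_it_l),\qquad K(w^i,z^l)=g(t_i),\qquad K(z^i,w^l)=g(t_l).
\]
With $t=\min\{t_i,t_l\}$ we have $t^2\le t_it_l\le t$, so Harnack's inequality gives
\[
g(t_it_l)\le\frac{(1+t)^2}{1+t^2}\,g(t)\le2g(t_i)+2g(t_l).
\]
Multiplying by $c_ic_l$ and summing, we get $\|v'\|^2\le4\Re\langle v,v'\rangle$, which proves the claim.

Next choose unit vectors $e_i$ with $|G(w^i)|=\langle G(w^i),e_i\rangle$. By the reproducing property,
\[
\Bigl(\sum_ic_i|G(w^i)|\Bigr)^2\le\|G\|^2\sum_{i,l}c_ic_l\,k(w^l,w^i)\langle e_i,e_l\rangle .
\]
The last sum with $\bar k$ in place of $k$ is non-negative, by the Schur product theorem. Adding the two sums and using $K>0$, we bound the right-hand side by
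\[
2\|G\|^2\sum_{i,l}c_ic_lK(w^l,w^i)=2\|G\|^2\|v'\|^2.
\]
Hence
\[
\sum_ic_i|G(r^iz^i)|\le a\|G\|\,\|v\|=\max_{\|u\|\le a\|G\|}\sum_ic_i\Re u(z^i).
\]
Now apply the minimax theorem to $\int(|G(rz)|-\Re u(z))\,d\pi(z,r)$, where $\|u\|\le a\|G\|$ and $\pi$ ranges over the finitely supported positive measures. It gives a single $u$ for which all these integrals are at most $0$.
\end{proof}

\subsection{Damping of derivatives}
The key point is that a density with bounded potential on its support splits into two factors, each satisfying a Carleson condition in its own group of variables. For this we need a consequence of the embedding theorem on products of trees \cite{AMPVZ,MPVZ,PP}. A proof is included in Appendix A.

\begin{lemma}\label{L:tree}
Let $B\ne\emptyset$, and let $\mu$ be a finite measure with compact support in $\DD^B$. If $\iint_{E\times E}|k_B|\,d\mu\,d\mu\le\lambda\mu(E)$ for all Borel sets $E$, then $[\mu]\lesssim\lambda$.
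\end{lemma}

For a function $\rho$ on $\DD^n$ we abbreviate $K(\rho\,dV)$ to $K\rho$.

\begin{lemma}[Splitting lemma]\label{L:split}
Let $\rho\ge0$ be a bounded Borel function with compact support in $\DD^n$, and suppose that $K\rho\le\lambda$ wherever $\rho>0$. Then, for every $B$, there are Borel functions $\nu,\nu'\ge0$ with $\rho=\nu\nu'$ almost everywhere and $[\nu]_B\,[\nu']_{B'}\lesssim\lambda$.
\end{lemma}

\begin{proof}
By \eqref{E:real} and \eqref{E:schur} we have $[\rho\,dV]\le2\lambda$. So if $B$ or $B'$ is empty, the factors $1$ and $\rho$ will do. Otherwise put
\[
\sigma(x,y)=\int K_{B'}(y,y')\rho(x,y')\,dV_{B'}(y'),\qquad\nu=\sigma\one_{\{\rho>0\}},\qquad\nu'=\frac\rho\sigma .
\]
Since $K_{B'}>0$, we have $\rho=\nu\nu'$ almost everywhere. By \eqref{E:real} and \eqref{E:schur}, $[\nu']_{B'}\le2$. We must show that $[\nu]_B\lesssim\lambda$.

Let $\gamma=\sum_{j\in B'}\theta_j$, so that $0<\gamma<\pi/2$. As $|\arg k_{B'}|<\gamma$, we can write
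\[
k_{B'}=e^{i\gamma}q_++e^{-i\gamma}q_-
\]
with continuous kernels $q_\pm\ge0$. Define $\sigma_\pm$ in the same way as $\sigma$, with $q_\pm$ in place of $K_{B'}$. Then $\sigma\le\sigma_++\sigma_-$. The kernels $\kappa_\pm=\Re(e^{\pm i\gamma}k_B)$ are non-negative by \eqref{E:angles}, and $K=\kappa_+q_++\kappa_-q_-$. Therefore
\begin{equation}\label{E:twosided}
K\rho(x,y)=\sum_\pm\int\kappa_\pm(x,x')\,\sigma_\pm(x',y)\,dV_B(x').
\end{equation}

Fix $y$ and a sign, and let $\mu=\sigma_\pm(\cdot,y)\one_{\{\rho(\cdot,y)>0\}}\,dV_B$. By \eqref{E:twosided}, $\kappa_\pm\mu\le\lambda$ at $\mu$-almost every point. The kernel $\kappa_\pm$ need not be comparable to $|k_B|$, but by \eqref{E:sector} its symmetrization is:
\[
\kappa_\pm(x,x')+\kappa_\pm(x',x)=2\cos\gamma\;K_B(x,x')\asymp|k_B(x,x')| .
\]
Consequently, for every Borel set $E$,
\[
\iint_{E\times E}|k_B|\,d\mu\,d\mu\lesssim\iint_{E\times E}\kappa_\pm\,d\mu\,d\mu\le\lambda\mu(E).
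\]
Lemma~\ref{L:tree} gives $[\mu]\lesssim\lambda$. Adding the estimates for the two signs finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:damping}]
We may assume $G\ne0$. It suffices to treat one set $B$, since we can then replace $\eta$ by $2^{-n}\eta$ and add the $2^n$ resulting functions.

Let $X=\{u:\Re u\ge0,\ \|u\|\le\eta\|G\|\}$. Let $Y$ be the convex set of continuous, compactly supported $\tau\ge0$ on $\DD^n$ such that
\[
\int\nu\tau\,dV\le[\nu]_B\qquad\text{for all Borel }\nu\ge0 .
\]
For continuous $\nu$ we have $[\nu]_B=\sup_{\tau\in Y}\int\nu\tau\,dV$. To see this, take $\tau=\chi(x)|g(x)|^2\xi(y)$, where $\|g\|_B\le1$, where $0\le\chi\le1$ has compact support, and where $\xi\,dV_{B'}$ is a probability measure concentrated near a given point. By the minimax theorem, it is thus enough to find, for each $\tau\in Y$, some $u\in X$ with
\begin{equation}\label{E:goal}
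\int\varphi\,(1+\Re u)^{-s}\,dV\lesssim\eta^{-2},\qquad\text{where }\varphi=|N_BG|^2\tau .
\end{equation}

Let $\Psi(t)=(1+t)^{-s}/s$ for $t\ge0$ and $\Psi(t)=1/s-t$ for $t<0$. This is a positive, decreasing, convex $C^1$ function. For $\eps>0$, the functional
\[
\tfrac12\|u\|^2+\eps\int\varphi\,\Psi(\Re u)\,dV
\]
is continuous, convex and coercive on $\Da$, so it has a minimizer $u$. Put $\rho=-\eps\varphi\,\Psi'(\Re u)\ge0$. The Euler equation reads $\Re\langle v,u\rangle=\int\rho\,\Re v\,dV$ for all $v$. Hence $u=\int k(\cdot,w)\rho(w)\,dV(w)$, and so
\[
\Re u=K\rho\ge0,\qquad\rho=\eps\varphi\,(1+\Re u)^{-s-1},\qquad\|u\|^2=\int\rho\,\Re u\,dV .
\]

For $l\ge0$, let $\rho_l$ be the restriction of $\rho$ to $\{2^l\le1+\Re u<2^{l+1}\}$. Then $K\rho_l\le K\rho\le2^{l+1}$ wherever $\rho_l>0$. By Lemma~\ref{L:split}, $\rho_l=\nu\nu'$ almost everywhere, with $[\nu]_B[\nu']_{B'}\lesssim2^l$. On the other hand, $\rho_l\le\eps2^{-l(s+1)}|N_BG|^2\tau$. Taking the geometric mean of these two expressions, we find that
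\begin{align*}
\int\rho_l\,dV&\le\sqrt\eps\,2^{-l(s+1)/2}\Bigl(\int\nu\tau\,dV\Bigr)^{1/2}\Bigl(\int\nu'|N_BG|^2dV\Bigr)^{1/2}\\
&\lesssim\sqrt\eps\,2^{-ls/2}\|G\| .
\end{align*}
The last step uses the definition of $Y$, the inequality \eqref{E:slice} for $B'$, and $\int|R_{B'}N_BG|^2dV\lesssim\|G\|^2$. Since $s>2$, we may multiply by $2^{l+1}$ and sum, obtaining
\[
\int(1+\Re u)\rho\,dV\le C_1\sqrt\eps\,\|G\|,\qquad C_1=C_1(\veca).
\]
Thus $\|u\|^2\le C_1\sqrt\eps\,\|G\|$, and the integral in \eqref{E:goal} is at most $C_1\|G\|/\sqrt\eps$. The choice $\sqrt\eps=\eta^2\|G\|/C_1$ gives both $u\in X$ and \eqref{E:goal}.
\end{proof}

\subsection{Insertion of a weight}
\begin{proof}[Proof of Lemma~\ref{L:weight}]
We may assume that $B\ne\emptyset$ and $[\nu]_B<\infty$. We begin with some geometry in one variable. If $\zeta\in\Delta(rz)$, then $\frac12(1-r|z|)\le1-|\zeta|\le\frac32(1-r|z|)$. It follows that
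\begin{equation}\label{E:cone}
|z-\zeta|\le3(1-|\zeta|),\qquad1-|z|\le2(1-|\zeta|),\qquad\zeta\in\Gamma(z).
\end{equation}
Moreover, the set of $r\in[0,1]$ with $\zeta\in\Delta(rz)$ has length at most $4(1-|\zeta|)$. For $|z|\ge1/2$ this holds because $|\zeta-rz|\le1-|\zeta|$ on that set. For $|z|<1/2$ the set is empty unless $1-|\zeta|\ge1/4$.

For $\varphi\ge0$ on $\DD^B$, define
\[
T\varphi(x)=\int_{\Gamma(x)}\varphi(\zeta)\prod_{j\in B}\frac{dA(\zeta_j)}{1-|\zeta_j|^2}.
\]
Fix $y$, and regard $G$, $p$ and $\nu$ as functions of $x$. We have $G(x)=\int_{[0,1]^B}R_BG(rx)\,dr$, and $|R_BG(rx)|$ is at most the mean of $|R_BG|$ over $\Delta(rx)$. By the length estimate above, $|G|\lesssim T|R_BG|$. Since $p$ is almost increasing,
\[
(1+p)^{-t/2}|G|\lesssim T\bigl((1+p)^{-t/2}|R_BG|\bigr).
\]
So it suffices to show that $T\colon L^2(dV_B)\to L^2(\mu)$ has squared norm $\lesssim[\mu]$, where $\mu=\nu\,dV_B$, and then to integrate in $y$.

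The kernel of $TT^*$ is
\[
\prod_{j\in B}\int_{\Gamma(x_j)\cap\Gamma(x_j')}(1-|\zeta|^2)^{\alpha_j-3}\,dA(\zeta).
\]
By \eqref{E:cone}, we have $|1-x_j\overline{x_j'}|\le10(1-|\zeta|)$ on the region of integration. Also, the part of that region where $2^{-l-1}<1-|\zeta|\le2^{-l}$ has area $\lesssim4^{-l}$. Hence the $j$th factor is at most a constant times
\[
\sum_{l\ge0:\ 10\cdot2^{-l}\ge|1-x_j\overline{x_j'}|}2^{l(1-\alpha_j)}\lesssim|k_j(x_j,x_j')| .
\]
Since $B$ is proper, \eqref{E:sector} and \eqref{E:real} give $\|TT^*\|\lesssim\|K_B\|_\mu\le[\mu]$.
\end{proof}

\section{Parameters that are not tame}\label{S:wild}
We finish the proof of Theorem~\ref{T:main} by showing that (d) and (e) both fail when (a) fails. The construction uses lacunary series, in the spirit of the examples of Rudin \cite{Rud} and Horowitz \cite{Hor}. We return to the original norm on $\Da$.

\begin{theorem}\label{T:wild}
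If $\veca$ is not tame, there is a non-constant $f\in\Da$ such that $[f]\cap H^\infty(\DD^n)=\{0\}$ and $[f]\cap[f+1]=\{0\}$.
\end{theorem}

\begin{proof}
Put $b_l=\sum_{|\beta|=l}\prod_j(\beta_j+1)^{-\alpha_j}$, and let $n_1$ be the number of parameters equal to $1$. For $0\le t<1$,
\[
\sum_{l\ge0}b_lt^l=\prod_{j=1}^n\sum_{i\ge0}\frac{t^i}{(i+1)^{\alpha_j}}\asymp(1-t)^{-d(\veca)}\Bigl(\log\frac e{1-t}\Bigr)^{n_1}.
\]
Since $\veca$ is not tame, this is not $O(1/(1-t))$, so $(b_l)$ is unbounded. Hence $\omega(r)=\max_l\sqrt{b_l}\,r^l$ tends to infinity as $r\to1$, and so does any index $l(r)$ at which the maximum is attained.

By Cauchy--Schwarz, a homogeneous polynomial $P$ of degree $l$ satisfies $|P(\zeta)|\le\sqrt{b_l}\,\|P\|$ for $\zeta\in\TT^n$, with equality for some unit vector $P=P_{l,\zeta}$. In particular, for $g\in\Da$,
\begin{equation}\label{E:means}
\frac1{2\pi}\int_0^{2\pi}|g(re^{i\theta}\zeta)|^2\,d\theta\le\omega(r)^2\|g\|^2 .
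\end{equation}

Let $(\zeta^m)_{m\ge1}$ visit each point of a countable dense set $S\subset\TT^n$ infinitely often. Put $r_0=0$, and choose $r_m\uparrow1$ inductively so that the polynomials $f_m=2^{-m}P_{l(r_m),\zeta^m}$ satisfy
\[
2^{-m-1}\omega(r_m)\ge4^m+\sum_{i<m}\sup_{\DD^n}|f_i|,\qquad\sup_{r_{m-1}\overline{\DD}^n}|f_m|\le2^{-m}.
\]
The second condition can be met because $b_l$ grows at most polynomially. Then $f=\sum_mf_m$ belongs to $\Da$. For $|\lambda|=r_m$ we have $|f_m(\lambda\zeta^m)|=2^{-m}\omega(r_m)$, and so
\begin{equation}\label{E:large}
\min\{|f(\lambda\zeta^m)|,\ |f(\lambda\zeta^m)+1|\}\ge2^{-m-1}\omega(r_m)\ge4^m .
\end{equation}

Fix $\zeta\in S$, and write $g_\zeta(\lambda)=g(\lambda\zeta)$. If $g\in[f]$, then $g_\zeta$ is a locally uniform limit of multiples of $f_\zeta$, so $g_\zeta/f_\zeta$ is holomorphic on $\DD$. If $g$ is also bounded, then \eqref{E:large} and the maximum principle give $g_\zeta=0$.

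If instead $g\in[f]\cap[f+1]$, then $g_\zeta/(f_\zeta(f_\zeta+1))$ is holomorphic, because the two factors have no common zero. When $\zeta^m=\zeta$, its quadratic mean on $|\lambda|=r_m$ is at most $2^{1-m}\|g\|$, by \eqref{E:means} and \eqref{E:large}. Again $g_\zeta=0$.

In both cases $g$ vanishes on a dense subset of $\frac12\TT^n$, and hence identically.
\end{proof}

\begin{remark}
The construction uses only that $(b_l)$ is unbounded. Together with Section~\ref{S:tame}, it shows that $\veca$ is tame exactly when $(b_l)$ is bounded. Equivalently, the conditions of Theorem~\ref{T:main} hold if and only if $f(\lambda,\dots,\lambda)$ belongs to $H^2(\DD)$ for every $f\in\Da$.
\end{remark}

\section*{Appendix A}
We prove Lemma~\ref{L:tree}. The discrete inequality \eqref{E:embedding} below is the embedding theorem on products of trees, due to \cite{AMPVZ} for two factors, to \cite{MPVZ} for three, and to \cite{PP} in general. We claim no novelty for it. The passage from $\mu$ to $\mu_1$ follows an idea of Maz'ya and Verbitsky \cite{MV}.

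\begin{proof}[Proof of Lemma~\ref{L:tree}]
For an arc $I\subset\TT$ of normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. Take the system of dyadic arcs and its rotation by $2\pi/3$. Every arc lies in an arc of comparable length from one of the two systems. Since $|1-z\bar z'|$ is comparable to the infimum of $|I|$ over the arcs with $z,z'\in S(I)$, it follows that
\[
|k_j(z,z')|\asymp\sum_I|I|^{\alpha_j-1}\one_{S(I)}(z)\one_{S(I)}(z'),
\]
where the sum is over both systems. So $|k_B|$ is comparable to a sum of $2^{|B|}$ kernels
\[
L(x,x')=\sum_Qw(Q)\one_{S(Q)}(x)\one_{S(Q)}(x'),\qquad w(Q)=\prod_{j\in B}|Q_j|^{\alpha_j-1},
\]
one for each choice of a system in each variable. Here $Q=\prod_jQ_j$ and $S(Q)=\prod_jS(Q_j)$. It suffices to bound each $\|L\|_\mu$.

As $\mu$ has compact support, we need only finitely many generations of arcs in each variable. Let $\mathcal Q$ be the resulting finite set of rectangles. The kernel $L$ depends on $x$ only through the smallest $Q\in\mathcal Q$ with $x\in S(Q)$. We may therefore regard $\mu$ as a non-zero function on $\mathcal Q$, and $L$ as a kernel on $\mathcal Q$. Put $m(Q)=\sum_{P\subset Q}\mu(P)$. The hypothesis, with $E=S(Q)$, gives
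\begin{equation}\label{E:box}
\sum_{P\subset Q}w(P)m(P)^2\le\lambda'm(Q),\qquad\text{where }\lambda'\lesssim\lambda .
\end{equation}
We show that this implies
\begin{equation}\label{E:embedding}
\|L\|_\mu\le4^{|B|}\lambda' .
\end{equation}

Let $\mathbf If(Q)=\sum_{P\supset Q}w(P)f(P)$. Then $\|L\|_\mu$ is the least $c$ such that $\sum\mu\,(\mathbf If)^2\le c\sum wf^2$ for all $f\ge0$. For $A\subset B$, put $A^c=B\setminus A$. Let $w_A$, $\mathbf I_A$ and $L_A$ be the factors of $w$, $\mathbf I$ and $L$ belonging to the variables in $A$, with $w_\emptyset=1$ and with $\mathbf I_\emptyset$, $L_\emptyset$ the identity. Expand $(\mathbf If)^2$ as a sum over pairs of rectangles. Group the pairs by their intersection, and by the set of variables in which the first rectangle is strictly longer. This gives
\[
(\mathbf If)^2=\mathbf Ig,\qquad0\le g\le\sum_{A\subset B}\mathbf I_Af\cdot\mathbf I_{A^c}f .
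\]
In particular $\sum\mu\,(\mathbf If)^2=\sum wmg$. If $\mu_1=wm^2$, then \eqref{E:box} gives $\sum\mu_1(\mathbf If)^2\le\lambda'\sum wmg$. Hence
\[
c_1:=\|L\|_{\mu_1}\le\lambda'\|L\|_\mu .
\]

The entries of $L$ are strictly positive. By the Perron--Frobenius theorem, there is a function $h>0$ on the support of $\mu_1$ with $L(h\mu_1)=c_1h$ there. With $\rho=h\mu_1$, we obtain for each $A$ the factorization
\[
\mu_1=c_1\nu\nu',\qquad\nu=\frac\rho{L_A\rho},\qquad\nu'=\frac{L_A\rho}{L_{A^c}L_A\rho}.
\]
Applying \eqref{E:schur} on each slice, we see that both $\sum w_{A^c}\nu\,(\mathbf I_Af)^2$ and $\sum w_A\nu'(\mathbf I_{A^c}f)^2$ are at most $\sum wf^2$. Since $wm=(c_1\cdot w_{A^c}\nu\cdot w_A\nu')^{1/2}$, the Cauchy--Schwarz inequality yields
\[
\sum\mu\,(\mathbf If)^2\le\sum_{A\subset B}\sum wm\,\mathbf I_Af\,\mathbf I_{A^c}f\le2^{|B|}\sqrt{c_1}\sum wf^2 .
\]
Thus $\|L\|_\mu\le2^{|B|}(\lambda'\|L\|_\mu)^{1/2}$. As $\|L\|_\mu$ is finite, \eqref{E:embedding} follows.
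\end{proof}

\end{document}
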